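\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\BP}{\mathcal{B}}
\newcommand{\BPQ}{\mathcal{QB}}
\newcommand{\BPQR}{\overleftarrow{\mathcal{QB}}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\pair}[2]{\langle #1\,,\,#2\rangle}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pol}{\mathcal{V}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}

\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newtheorem{ex}[lem]{Example}

\numberwithin{equation}{section}
\numberwithin{lem}{section}

\title[The Ram-Yip formula from rank one relations]
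{The Ram-Yip formula and its specializations from rank one relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives an elementary proof of the alcove path formula of Ram-Yip and
Orr-Shimozono for nonsymmetric Macdonald-Koornwinder polynomials, for all
affine root systems and all Hecke parameters. The duality theorem for double
affine Hecke algebras is not used. Instead, the alcove path sums are shown to
satisfy a system of exchange relations, and the verification comes down to one
quadratic relation in rank one. The quantum alcove path formulas at $t\to0$ and
$t\to\infty$, mixed types included, follow from the limit of the weight of a
single fold. This recovers the positivity conjectured by Cherednik and Orr. The
formulas at $q\to0$ and $q\to\infty$ are also obtained.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Ram-Yip formula}
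Ram and Yip \cite{RY} expanded the nonsymmetric Macdonald polynomial $E_\la$ as
a sum over folded alcove paths. Orr and Shimozono \cite[Thm.~3.13]{OS} extended
the expansion to unequal parameters and nonreduced affine root systems. From it
they deduced that, as the Hecke parameter $t=v^2$ tends to $0$ or $\infty$, the
polynomial $E_\la$ becomes a generating function for paths in the quantum
Bruhat graph. The second limit settled a positivity conjecture of \cite{CO}. We
reprove their general formula (Theorem~\ref{T:RY}) and its specializations
(Theorems~\ref{T:zero}, \ref{T:infinity} and~\ref{T:q}).

The proof in \cite{RY} \cite{OS} multiplies out a product of the intertwiners
of Knop, Sahi and Cherednik \cite{Kn} \cite{Che:1997} \cite{Sah}. That step is
short, but it rests on three earlier ones.
\begin{enumerate}
\item The duality theorem for the double affine Hecke algebra (DAHA)
\cite{Che:1992}, which supplies the affine intertwiner. It is proved either
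topologically or by working with presentations of double affine braid groups
and Hecke algebras \cite{Ion} \cite{Sah} \cite{Mac} \cite{Hai}.
\item The theorem that a signed product of Hecke generators along an alcove
walk depends only on the end of the walk \cite{Go}.
\item The computation of eigenvalues by counting the inversions of a
translation in each orbit of affine roots.
\end{enumerate}
The later treatments of the Koornwinder case in \cite{Yam} \cite{CGR} also start
from the DAHA intertwiners. At $v\to\infty$, \cite{OS} uses in addition a
conjugation formula \cite[Prop.~3.3.3]{Che:2005} and a symmetry of the quantum
Bruhat graph \cite{LNSSS}.

None of these results is used here. We start from the explicit
Demazure-Lusztig operators and textbook facts about affine Weyl groups. The idea
is to regard the Ram-Yip sum as a function of its initial alcove. For each
simple root there is a strip, bounded by two consecutive parallel root
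hyperplanes, on which this function satisfies a two-term exchange relation.
These relations force its value at the fundamental alcove to be an
eigenvector. Now add one step at the beginning of the paths. If the step stays
inside the strip, the relation persists term by term. If it leaves the strip,
the relation persists because of a quadratic relation. This is
Proposition~\ref{P:wall}, the heart of the proof. It treats all root systems at
once, and it yields the existence of the $E_\la$ and their eigenvalues along
with the formula.

\subsection{Related work}
Our exchange relations are a form of the quantum affine Knizhnik-Zamolodchikov
equations. For $GL_n$, such relations define the qKZ families of Kasatani and
Takeyama \cite{KT}, and Lemma~\ref{L:eigen} is the analogue of the easy half of
their correspondence with eigenvectors; see \cite{St} for general root systems.
Exchange relations were used to prove combinatorial formulas in type $A$ in
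\cite{CGW} \cite{CMW} \cite{BW}. Their compatibility with intertwiners underlies
the bispectral equations of van Meer and Stokman \cite{vMS} \cite{vM}, which are
constructed from the duality theorem. What we add is the formulation on strips,
in which this compatibility can be checked directly. The division into two cases
is modeled on the classical proof that left and right multiplication commute in
a Hecke algebra \cite[Ch.~IV, \S2, Ex.~23]{Bou}. The estimate at $v\to0$ is that
of Lenart \cite{Len} and \cite{OS}, arranged here one fold at a time.

\section{Polynomial module}

\subsection{Root data}
Let $R$ be an irreducible reduced root system spanning a real vector space $V$,
with Weyl group $W_0$, positive roots $R_+$, simple roots $\al_1,\dots,\al_n$
and dominant short root $\vartheta$. (If there is one root length, all roots
are short.) Let $X$ be a lattice between the root lattice and the weight
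lattice. Choose one of the conventions
\[
\gamma_\al=1\quad\text{(untwisted type)},\qquad
\gamma_\al=|\al|^2/|\vartheta|^2\quad\text{(dual untwisted type)}.
\]
The vectors $\al^Y=\gamma_\al\al^\vee\in V^*$ form a root system $R^Y$, in which
the coroot of $\al^Y$ is $\al^*=\al/\gamma_\al$. Let $Q^Y$ be its root lattice,
and let $\theta\in R$ be such that $\theta^Y$ is its dominant short root. Then
$\gamma_\theta=\gamma_\vartheta=1$.

\subsection{The affine root system $\tX$}
The roots of $\tX$ are the elements $\al+e\gamma_\al\de^X$ of $X\oplus\Z\de^X$,
for $\al\in R$ and $e\in\Z$. The simple ones are
$\de^X-\theta,\al_1,\dots,\al_n$. The Weyl group is $W_0\ltimes Q^Y$, where
$\mu\in Q^Y$ acts by $\tau_\mu(\la)=\la-\pair{\mu}{\la}\de^X$. We always write a
simple root of $\tX$ as
\[
a=\al+e\de^X,\qquad e\in\{0,1\}.
\]
Thus $\al$ has sign $(-1)^e$, we have $e\gamma_\al=e$, and
$s_a=s_\al\tau_{e\al^Y}$. Let $[\eta<0]$ be $1$ if $\eta$ is a negative root and
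$0$ otherwise.

\begin{lem}\label{L:sign}
If $a=\al+e\de^X$ is simple and $\eta\in R\setminus\{\pm\al\}$, then
\[
[\eta<0]-[s_\al\eta<0]=e\pair{\al^Y}{\eta^*}.
\]
\end{lem}
\begin{proof}
The root $\eta+r\gamma_\eta\de^X$ is positive exactly when $r\ge[\eta<0]$. Its
image under $s_a$ is $s_\al\eta+(r-e\pair{\al^Y}{\eta^*})\gamma_\eta\de^X$, and
$s_a$ preserves the sign of every root other than $\pm a$.
\end{proof}

\subsection{The affine root system $\tY$}
Let $\de^Y$ be the constant function $1$ on $V$. The roots of $\tY$ are the
affine functions
\begin{equation}\label{E:b}
b=\eta^Y+k\gamma_\eta\de^Y=\gamma_\eta(\eta^\vee+k\de^Y)
\qquad(\eta\in R,\ k\in\Z).
\end{equation}
Put $\deg(b)=k\gamma_\eta$, and let $\sgn(b)=\pm1$ be the sign of the
\emph{finite} root $\eta$. The simple roots are $b_0=\de^Y-\vartheta^Y$ and
$b_i=\al_i^Y$ for $1\le i\le n$, with reflections $s_0,\dots,s_n$. They cut out
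the fundamental alcove $A$, on which $0<\eta^\vee<1$ for all $\eta\in R_+$.

The group $W=X\rtimes W_0$ acts on $V$, with $t_\la$ the translation by $\la$,
and on functions by $ub=b\circ u^{-1}$. We write $u=t_{\wt(u)}\dir(u)$ with
$\dir(u)\in W_0$. One has $W=\Pi\ltimes\langle s_0,\dots,s_n\rangle$, where
$\Pi$ is the stabilizer of $A$. This gives $W$ its length function and Bruhat
order. Let $m_\la$ be the shortest element of $t_\la W_0$.

\subsection{Hecke parameters}
Let $\K$ be a field. For $\al\in R$ and $e,k\in\Z/2\Z$ choose
$v_{\al,e,k}\in\K^\times$, depending on $\al$ only through its $W_0$-orbit, such
that
\begin{align}
\label{E:H1}
v_{\al,e,0}&=v_{\al,e,1}&&\text{unless $\pair{\al^\vee}{X}\subset2\Z$,}\\
\label{E:H2}
v_{\al,0,k}&=v_{\al,1,k}&&\text{unless $\pair{Q^Y}{\al^*}\subset2\Z$.}
\end{align}
The customary names are $v_a=v_{\al,e,0}$ and $v_{2a}=v_{\al,e,1}$ for
$a=\al+e\gamma_\al\de^X$. Condition \eqref{E:H1} says that $v_{2a}=v_a$ when $a$
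cannot be doubled, and \eqref{E:H2} expresses invariance under the $\tau_\mu$.
Hence every parameter system of \cite{OS} is included. The Koornwinder case is
that of $R=B_n$ in dual untwisted type, with $X$ the root lattice.

Put $c_{\al,e,k}=v_{\al,e,k}^{-1}-v_{\al,e,k}$. For $b$ as in \eqref{E:b} and
$w\in W_0$, put
\[
c_b=c_{\eta,0,k},\qquad d_b=c_{\eta,1,k},\qquad
v_w=\prod_{\al>0,\ w\al<0}v_{\al,0,0}.
\]
Since $t_\la$ lowers $k$ by $\pair{\eta^\vee}{\la}$, condition \eqref{E:H1} shows
that $c_b$ and $d_b$ depend only on the $W$-orbit of $b$.

\subsection{Demazure-Lusztig operators}
Let $q$ be an indeterminate, let $\Pol$ be the group algebra of $X$ over $\K(q)$
with basis $\{X^\la\}$, and set $X^{\de^X}=q$. For simple $a=\al+e\de^X$ define
\[
T_a=v_as_a+\phi\,(1-s_a),\qquad
\phi=-\frac{c_{\al,e,0}+c_{\al,e,1}X^a}{1-X^{2a}}.
\]
By \eqref{E:H1} this operator preserves $\Pol$, and
\begin{equation}\label{E:monomial}
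T_a(X^\la)=\begin{cases}
v_aX^{s_\al\la}&\text{if $\pair{\al^\vee}{\la}=0$,}\\
v_a^{-1}q^{-e}X^{s_\al\la}&\text{if $\pair{\al^\vee}{\la}=1$.}
\end{cases}
\end{equation}
The two familiar quadratic relations can be written as one:
\begin{equation}\label{E:quad}
S^{-1}-S=(-1)^kc_{\al,e,k}\qquad\text{for $S=X^{ka}T_a$ and $k\in\{0,1\}$.}
\end{equation}
Indeed, $\phi+s_a(\phi)=-c_{\al,e,0}$ gives
$T_a+v_a^{-1}=(1+s_a)(\phi+v_a^{-1})$, and this is annihilated on the left by
$T_a-v_a=(\phi-v_a)(1-s_a)$. That is the case $k=0$. It follows that
$T_aX^a=X^{-a}T_a+\phi\,(X^a-X^{-a})=X^{-a}T_a^{-1}+c_{\al,e,1}$, and
conjugating by $X^a$ gives the case $k=1$.

\subsection{Nonsymmetric Macdonald-Koornwinder polynomials}
For $x\in W_0\ltimes Q^Y$, let $T_x$ be the product of the $T_a$ along a reduced
word for $x$. The $T_a$ satisfy the braid relations \cite[\S4.3]{Mac}, so the
word is immaterial. (This only serves to fix notation: the proof of
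Theorem~\ref{T:RY} works for any choice of words.) Define the operators
\[
Y^\mu=T_{\tau_\mu}\quad(\text{$\mu\in Q^Y$ dominant}),\qquad
X^u=X^{\wt(u)}T_{\dir(u)}\quad(u\in W).
\]
For $\la\in X$, the polynomial $E_\la$ is the joint eigenvector of the $Y^\mu$ in
\begin{equation}\label{E:triangular}
X^\la+\sum_{m_\nu<m_\la}\K(q)\,X^\nu.
\end{equation}
Its existence and uniqueness will be proved along the way. Put
$\tE_\la=v_{\dir(m_\la)}E_\la$. Remark~\ref{R:conventions} checks that $X^u$ and
$\tE_\la$ agree with the objects so named in \cite{OS}.

\subsection{Characters}
A \emph{character} is a homomorphism $\chi:Q^Y\oplus\Z\de^Y\to\K(q)^\times$ with
$\chi(-\de^Y)=q$. Define the character $\chi_0$ by
\begin{equation}\label{E:chi0}
\chi_0(\mu)=\prod_{\eta>0}(v_{\eta,0,0}\,v_{\eta,1,0})^{\pair{\mu}{\eta^*}/2}
\in\K^\times\qquad(\mu\in Q^Y).
\end{equation}
If $\pair{\mu}{\eta^*}$ is odd, the two parameters are equal by \eqref{E:H2},
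and the factor means $v_{\eta,0,0}^{\pair{\mu}{\eta^*}}$.

\section{Ram-Yip formula}

\subsection{Alcove paths}
Fix $\la\in X$ and a reduced expression $m_\la=\pi s_{i_1}\dotsm s_{i_\ell}$
with $\pi\in\Pi$. Let
\[
\be_j=s_{i_\ell}\dotsm s_{i_{j+1}}b_{i_j},\qquad \xi_j=\chi_0(-\be_j)
\qquad(1\le j\le\ell).
\]
The root $\be_j$ is positive on $A$ and negative on $m_\la^{-1}A$. Both alcoves
lie in the dominant chamber, by the minimality of $m_\la$. Therefore
\begin{equation}\label{E:beta}
\be_j=\deg(\be_j)\de^Y-\eta_j^Y\qquad
\text{with $\deg(\be_j)>0$ and $\eta_j\in R_+$.}
\end{equation}
In particular $\xi_j\in q^{\deg(\be_j)}\K^\times$ is different from $\pm1$.

Let $u\in W$ and $J\subset\{1,\dots,\ell\}$. The \emph{alcove path} $p_J$ is the
sequence
\[
u_0=u\pi,\qquad
u_j=\begin{cases}u_{j-1}&\text{if $j\in J$ (a \emph{fold}),}\\
u_{j-1}s_{i_j}&\text{if $j\notin J$.}\end{cases}
\]
Put $\wt(p_J)=\wt(u_\ell)$, $\dir(p_J)=\dir(u_\ell)$ and
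$J^\pm=\{j\in J\mid\sgn(u_{j-1}b_{i_j})=\pm1\}$. Let $\BP(u;m_\la)$ be the set
of these $2^\ell$ paths. Folds are weighted by means of the functions
\[
f_b^+(\xi)=\frac{c_b+d_b\xi}{1-\xi^2},\qquad
f_b^-(\xi)=\frac{c_b\xi^2+d_b\xi}{1-\xi^2}.
\]
We abbreviate $f_j^\pm=f_{b_{i_j}}^\pm(\xi_j)$. The following is
\cite[Thm.~3.13]{OS}.

\begin{thm}\label{T:RY}
For all $\la\in X$ and $u\in W$,
\begin{equation}\label{E:RY}
X^u\tE_\la=\sum_{p_J\in\BP(u;m_\la)}X^{\wt(p_J)}\,v_{\dir(p_J)}
\prod_{j\in J^+}f_j^+\prod_{j\in J^-}f_j^-.
\end{equation}
\end{thm}

The proof uses the fold weights only through the evident identities
\begin{gather}
\label{E:f}
f_b^+-f_b^-=c_b,\qquad \xi f_b^+-\xi^{-1}f_b^-=-d_b,\\
\label{E:fred}
f_b^-=\xi f_b^+\quad\text{if $c_b=d_b$.}
\end{gather}

\subsection{Exchange relations}
For $\al\in R$ let $\Sigma_\al\subset V$ be the strip $0<\al^\vee<1$. Given a
character $\chi$, call a function $F:W\to\Pol$ a \emph{$\chi$-family} if
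\begin{equation}\label{E:F1}
F(t_\nu u)=X^\nu F(u)\qquad\text{for all $\nu\in X$ and $u\in W$,}
\end{equation}
and if, for every simple root $a=\al+e\de^X$,
\begin{equation}\label{E:F2}
T_aF(u)=\chi(u^{-1}\al^Y)^e\,F(s_\al u)\qquad
\text{whenever $uA\subset\Sigma_\al$.}
\end{equation}

\begin{lem}\label{L:eigen}
A $\chi$-family satisfies $F(u)=X^uF(\id)$ for all $u\in W$, and
$Y^\mu F(\id)=\chi(\mu)F(\id)$ for all dominant $\mu\in Q^Y$.
\end{lem}
\begin{proof}
For $y=w\tau_\mu\in W_0\ltimes Q^Y$ put $G(y)=\chi(\mu)F(w)$. We have
$s_ay=s_\al w\tau_{\mu+ew^{-1}\al^Y}$. So \eqref{E:F2} gives $T_aG(y)=G(s_ay)$
whenever the finite part $w^{-1}\al$ of $y^{-1}a$ is positive. Let $x$ be an
element of $W_0$ or a dominant translation. Every inversion of $x$ has positive
finite part. Reading a reduced word for $x$ from the right, we obtain
$T_xG(\id)=G(x)$. Together with \eqref{E:F1}, this proves both assertions.
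\end{proof}

\subsection{The empty path}

\begin{lem}\label{L:base}
The function $M(u)=v_{\dir(u)}X^{\wt(u)}$ is a $\chi_0$-family.
\end{lem}
\begin{proof}
Only \eqref{E:F2} needs proof. We claim that
\begin{equation}\label{E:claim}
v_av_w=\chi_0(w^{-1}\al^Y)^e\,v_{s_\al w}\qquad
\text{for $w\in W_0$ with $w^{-1}\al>0$.}
\end{equation}
Both $\chi_0(w^{-1}\al^Y)^e$ and $v_w/v_{s_\al w}$ are products over
$\eta\in wR_+$, with respective factors
\[
(v_{\eta,0,0}\,v_{\eta,1,0})^{e\pair{\al^Y}{\eta^*}/2}
\qquad\text{and}\qquad v_{\eta,0,0}^{[\eta<0]-[s_\al\eta<0]}.
\]
For $\eta\ne\al$ these agree, by Lemma~\ref{L:sign} and \eqref{E:H2}. For
$\eta=\al$ they are $(v_{\al,0,0}v_{\al,1,0})^e$ and $v_{\al,0,0}^{2e-1}$, whose
ratio is $v_a$. This proves the claim.

Now let $u=t_\nu w$ with $uA\subset\Sigma_\al$. If $w^{-1}\al>0$, then
$\pair{\al^\vee}{\nu}=0$, and \eqref{E:F2} follows from \eqref{E:monomial} and
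\eqref{E:claim}. If $w^{-1}\al<0$, then $\pair{\al^\vee}{\nu}=1$ and
$\chi_0(u^{-1}\al^Y)^e=q^{-e}\chi_0(w^{-1}\al^Y)^e$. In this case \eqref{E:F2}
follows from \eqref{E:monomial} and from \eqref{E:claim} applied to $s_\al w$.
\end{proof}

\subsection{Adding a step}

\begin{prop}\label{P:wall}
Let $F$ be a $\chi$-family.
\begin{enumerate}
\item For $\pi\in\Pi$, the function $u\mapsto F(u\pi)$ is a
$(\chi\circ\pi^{-1})$-family.
\item Let $b=b_i$ and $s=s_i$, and suppose that $\xi=\chi(-b)\ne\pm1$. Then
\[
F'(u)=F(us)+f_b^{\sgn(ub)}(\xi)\,F(u)
\]
is a $(\chi\circ s)$-family.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) holds because $u\pi A=uA$. In (2), condition \eqref{E:F1} holds because
translations preserve $\sgn$. To check \eqref{E:F2}, fix $a=\al+e\de^X$ and $u$
with $uA\subset\Sigma_\al$. Write
\[
ub=\eta^Y+k\gamma_\eta\de^Y,\qquad\epsilon=\sgn(ub),\qquad f^\pm=f_b^\pm(\xi).
\]
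Then $c_b=c_{\eta,0,k}$ and $d_b=c_{\eta,1,k}$. The function $ub$ is positive on
$uA$, and its zero set is the only root hyperplane separating $uA$ from $usA$.

\emph{Case 1: $\eta\ne\pm\al$.} The step stays in the strip, so \eqref{E:F2}
holds for $F$ at both $u$ and $us$. Put $N=e\pair{\al^Y}{\eta^*}$ and
$\kappa=\chi(u^{-1}\al^Y)^e$. Since
$su^{-1}\al^Y=u^{-1}\al^Y-\pair{\al^Y}{\eta^*}b$, we have
$\chi(su^{-1}\al^Y)^e=\kappa\xi^N$. Hence
\[
T_aF'(u)=\kappa\xi^N\bigl(F(s_\al us)+\xi^{-N}f^\epsilon F(s_\al u)\bigr).
\]
This is the required $\kappa\xi^NF'(s_\al u)$ provided that
$\xi^{-N}f^\epsilon=f^{\epsilon'}$, where $\epsilon'$ is the sign of
$s_\al\eta$. By Lemma~\ref{L:sign}, either $N=0$ and $\epsilon'=\epsilon$, or
$N=\epsilon'=-\epsilon$. In the first case there is nothing to prove. In the
second, $\pair{\al^Y}{\eta^*}$ is odd, so $c_b=d_b$ by \eqref{E:H2}, and
\eqref{E:fred} applies.

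\emph{Case 2: $\eta=\pm\al$.} The step leaves the strip through the hyperplane
$\al^\vee=k$, where $k\in\{0,1\}$ and $\eta=(-1)^k\al$. Thus
\[
\epsilon=(-1)^{e+k},\qquad us=t_{k\al}s_\al u,\qquad
u^{-1}\al^Y=(-1)^kb+k\gamma_\al\de^Y.
\]
Put $\zeta=\xi^{\epsilon e}$ and $S=X^{ka}T_a$. Then
$\chi(u^{-1}\al^Y)^e=\zeta q^{-ke}$. After multiplication by
$X^{ka}=q^{ke}X^{k\al}$, relation \eqref{E:F2} for $F$ at $u$ therefore reads
\[
SF(u)=\zeta F(us).
\]
Replacing $\chi$ by $\chi\circ s$ inverts $\xi$, so the relation to be proved is
$SF'(u)=\zeta^{-1}F'(us)$. Now
\[
F'(u)=(\zeta^{-1}S+f^\epsilon)F(u),\qquad
F'(us)=(1+\zeta^{-1}f^{-\epsilon}S)F(u),
\]
and hence
\[
F'(us)-\zeta SF'(u)
=\bigl((S^{-1}-S)-(\zeta f^\epsilon-\zeta^{-1}f^{-\epsilon})\bigr)SF(u).
\]
This vanishes, because \eqref{E:f} and \eqref{E:quad} give
\[
\zeta f^\epsilon-\zeta^{-1}f^{-\epsilon}
=\epsilon\,(\xi^ef^+-\xi^{-e}f^-)=(-1)^kc_{\al,e,k}=S^{-1}-S.\qedhere
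\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:RY}]
Put $F_\ell=M$, and for $j=\ell,\dots,1$ put
\[
F_{j-1}(u)=F_j(us_{i_j})+f_j^{\sgn(ub_{i_j})}F_j(u).
\]
Unwinding this recursion shows that $F^\la(u)=F_0(u\pi)$ is the right side of
\eqref{E:RY}. By Lemma~\ref{L:base}, Proposition~\ref{P:wall} and descending
induction, $F_j$ is a family for the character
$\chi_0\circ s_{i_\ell}\dotsm s_{i_{j+1}}$, whose value at $-b_{i_j}$ is
$\xi_j$. So $F^\la$ is a $(\chi_0\circ m_\la^{-1})$-family. By
Lemma~\ref{L:eigen}, $F^\la(u)=X^uF^\la(\id)$, and $Y^\mu$ acts on $F^\la(\id)$
by the scalar
\begin{equation}\label{E:eigenvalue}
\chi_0(m_\la^{-1}\mu)\in q^{-\pair{\mu}{\la}}\,\K^\times.
\end{equation}

It remains to identify $F^\la(\id)$. For $u=\id$, the path $p_\emptyset$
contributes $v_{\dir(m_\la)}X^\la$. Any other path ends at the product $z$ of a
proper subword, so $m_{\wt(z)}\le z<m_\la$. Thus
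$v_{\dir(m_\la)}^{-1}F^\la(\id)$ lies in \eqref{E:triangular}. As $\la$ varies
these eigenvectors form a basis of $\Pol$, and their joint eigenvalues are
distinct by \eqref{E:eigenvalue}. Hence $E_\la$ exists, it is unique, and
$F^\la(\id)=\tE_\la$.
\end{proof}

\begin{ex}\label{X:AW}
Let $R=\{\pm\al\}$ and $X=\Z\al$, the Askey-Wilson case, and drop $\al$ from the
subscripts. We have $m_\al=s_0=t_\al s_\al$ and $\xi=\xi_1=qv_{00}v_{10}$. The
only possible fold is negative, so
\[
E_\al=X^\al+v_{00}^{-1}\,\frac{c_{01}\xi^2+c_{11}\xi}{1-\xi^2}.
\]
\end{ex}

\begin{rem}\label{R:conventions}
In \cite{OS}, $\tE_\la$ is defined as $X^\pi\psi_{i_1}\dotsm\psi_{i_\ell}(1)$,
where $\psi_i=X^{s_i}+f_{b_i}^{\sgn(b_i)}(Y^{-b_i})$ and $\mu\mapsto Y^\mu$ is
extended multiplicatively with $Y^{-\de^Y}=q$. In Proposition~\ref{P:wall} we
have $F(\pi)=X^\pi F(\id)$ and $F'(\id)=\psi_iF(\id)$, by Lemma~\ref{L:eigen}.
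So that definition also produces $F^\la(\id)$.

The operators $X^u$ of \cite{OS} are built from the $X^\pi$ by the rule
$X^{us_i}=X^uX^{s_i}$ for $\sgn(ub_i)=\sgn(b_i)$. Ours obey the same rule.
Indeed, for such $u$ the identity $F'(u)=X^uF'(\id)$ reduces to
$X^{us_i}F(\id)=X^uX^{s_i}F(\id)$. If the Hecke parameters are indeterminates,
then $\chi_0$ is different from $\pm1$ on every root, so this applies to every
$F=F^\la$. The rule thus holds on a basis, and it persists under specialization
of the parameters.
\end{rem}

\section{At $v\to0$}

\subsection{Equal parameters and mixed type}
In this section and the next, $\K=\Q(v)$. In untwisted and dual untwisted type
we set all Hecke parameters equal to $v$. The two \emph{mixed} types come from
the Koornwinder case. There we set all parameters equal to $v$, except that
\[
v_{\vartheta,0,1}=1\quad\text{in type $A_{2n}^{(2)}$},\qquad
v_{\vartheta,1,1}=1\quad\text{in type $A_{2n}^{(2)\dagger}$}.
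\]
For $\eta\in R_+$ let $h(\eta)=\sum_{\al>0}\pair{\eta^Y}{\al^*}$, which is twice
the height of $\eta^Y$. In all four types $v_w=v^{\ell(w)}$ and
$\xi_j=q^{\deg(\be_j)}v^{h(\eta_j)}$. The weights $f_j^\pm$ are $v^{-1}-v$ times
the entries of the following table.
\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|}\hline
 & + & -\\ \hline
\text{type $A_{2n}^{(2)}$ and $i_j=0$} & \xi_j/(1-\xi_j^2) & \xi_j/(1-\xi_j^2)\\ \hline
\text{type $A_{2n}^{(2)\dagger}$ and $i_j=0$} & 1/(1-\xi_j^2) & \xi_j^2/(1-\xi_j^2)\\ \hline
\text{otherwise} & 1/(1-\xi_j) & \xi_j/(1-\xi_j)\\ \hline
\end{array}
\end{equation}
We normalize by $E_\la^u=v^{-\ell(\dir(um_\la))}X^u\tE_\la$, so that
$E_\la^{\id}=E_\la$.

\subsection{The weight of a fold}
Let $p_J\in\BP(u;m_\la)$ with $J=\{j_1<\dots<j_r\}$. Deleting the letters in
positions $j_1,\dots,j_m$ from $u\pi s_{i_1}\dotsm s_{i_\ell}$ leaves
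$z_m=um_\la s_{\be_{j_1}}\dotsm s_{\be_{j_m}}$. Put $y_m=\dir(z_m)$ and
$\Delta_m=\ell(y_m)-\ell(y_{m-1})$. Then
\[
y_0=\dir(um_\la),\qquad y_m=y_{m-1}s_{\eta_{j_m}},\qquad y_r=\dir(p_J).
\]
For $j=j_m$ we have $u_{j-1}b_{i_j}=z_m\be_j$. By \eqref{E:beta}, the fold $j$
is therefore positive if and only if $y_m\eta_j<0$, that is, $\Delta_m>0$.
Distributing the power of $v$ in \eqref{E:RY} among the folds, we get
\begin{equation}\label{E:local}
E_\la^u(X;q;v)=\sum_{p_J\in\BP(u;m_\la)}X^{\wt(p_J)}
\prod_{m=1}^rg_{j_m}(\Delta_m),\qquad
g_j(\Delta)=v^\Delta f_j^{\sgn(\Delta)}.
\end{equation}

We also have
\begin{equation}\label{E:bound}
0<|\Delta_m|\le h(\eta_{j_m})-1.
\end{equation}
This comes from the inequality $\ell(s_\eta)\le h(\eta)-1$ of \cite{BFP}, which
holds by induction on height. It is an equality for simple $\eta$. Otherwise
some $s_i$ lowers the height of $\eta^Y$, and
$\ell(s_\eta)\le\ell(s_{s_i\eta})+2$.

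\subsection{Specialization at $v=0$}
The \emph{quantum Bruhat graph} has vertex set $W_0$. For $\eta\in R_+$ it has a
\emph{Bruhat edge} $w\to ws_\eta$ if $\ell(ws_\eta)-\ell(w)=1$, and a
\emph{quantum edge} $w\to ws_\eta$ if $\ell(ws_\eta)-\ell(w)=1-h(\eta)$. Every
edge is \emph{allowed} at position $j$, with two exceptions when $i_j=0$: Bruhat
edges are not allowed in type $A_{2n}^{(2)}$, and quantum edges are not allowed
in type $A_{2n}^{(2)\dagger}$. Let $\BPQ(u;m_\la)$ consist of the paths $p_J$
for which each $y_{m-1}\to y_m$ is an edge allowed at $j_m$.

The next theorem comprises \cite[Cor.~4.4, Props.~4.8 and~4.11]{OS}.

\begin{thm}\label{T:zero}
In all four types, for $\la\in X$ and $u\in W$,
\[
\lim_{v\to0}E_\la^u(X;q;v)=\sum_{p_J\in\BPQ(u;m_\la)}X^{\wt(p_J)}
\prod_{j\in J^-}q^{\deg(\be_j)}.
\]
\end{thm}
\begin{proof}
Write $h=h(\eta_j)$ and let $0<|\Delta|\le h-1$, as in \eqref{E:bound}. If
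$\xi_j^N$ is the numerator of the relevant entry of \eqref{E:table}, then
\[
g_j(\Delta)=q^{N\deg(\be_j)}\,v^{\Delta-1+Nh}\,(1+O(v)).
\]
Since $N=0$ occurs only for $\Delta>0$, the exponent of $v$ is nonnegative. It
vanishes exactly when $(N,\Delta)$ is $(0,1)$ or $(1,1-h)$. By \eqref{E:table},
these are the cases of an allowed Bruhat edge and an allowed quantum edge. So
\begin{equation}\label{E:limit}
\lim_{v\to0}g_j(\Delta)=\begin{cases}
1&\text{for an allowed Bruhat edge,}\\
q^{\deg(\be_j)}&\text{for an allowed quantum edge,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Insert this in \eqref{E:local}. On a surviving path the quantum edges are the
steps with $\Delta_m<0$, which are the negative folds.
\end{proof}

\begin{rem}
For dominant $\la$ the symmetric polynomial is $P_\la=\sum_uv_uT_uE_\la$, summed
over the shortest coset representatives of $W_0$ modulo the stabilizer of $\la$.
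So Theorem~\ref{T:RY} also expands $P_\la$. The longest of these representatives
is $\dir(m_\la)^{-1}$, whence
$\ell(\dir(um_\la))=\ell(\dir(m_\la))-\ell(u)$. Thus $P_\la=\sum_uE_\la^u$, and
summing Theorem~\ref{T:zero} over $u$ gives \cite[Cor.~4.6]{OS}.
\end{rem}

\section{At $v\to\infty$}

Let $\BPQR(u;m_\la)$ consist of the paths $p_J$ for which each reversed step
$y_m\to y_{m-1}$ is an edge allowed at $j_m$. For $u=\id$ in untwisted and dual
untwisted type, the following is \cite[Prop.~5.4]{OS}.

\begin{thm}\label{T:infinity}
In all four types, for $\la\in X$ and $u\in W$,
\[
\lim_{v\to\infty}E_\la^u(X;q^{-1};v)=\sum_{p_J\in\BPQR(u;m_\la)}X^{\wt(p_J)}
\prod_{j\in J^+}q^{\deg(\be_j)}.
\]
In particular, every coefficient of $E_\la(X;q^{-1};\infty)$ lies in
$\Z_{\ge0}[q]$.
\end{thm}
\begin{proof}
Inverting $q$ and $v$ sends $(c_b,d_b,\xi_j)$ to $(-c_b,-d_b,\xi_j^{-1})$. This
exchanges $f_j^+$ with $f_j^-$, and so it sends $g_j(\Delta)$ to $g_j(-\Delta)$.
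Hence $E_\la^u(X;q^{-1};v^{-1})$ is given by \eqref{E:local} with every step
reversed. Now apply \eqref{E:limit}. The quantum edges are the reversed steps
with $\Delta_m>0$, which are the positive folds.
\end{proof}

\begin{ex}
In Example~\ref{X:AW} the fold has $i_1=0$. Its step $s_\al\to\id$ is a quantum
edge, and the reversed step is a Bruhat edge. In type $A_2^{(2)}$ we find
$E_\al=X^\al+q(1-v^2)/(1-q^2v^4)$, with limits $X^\al+q$ at $v=0$ and $X^\al$ at
$v=\infty$. In type $A_2^{(2)\dagger}$ we find
$E_\al=X^\al+q^2v^2(1-v^2)/(1-q^2v^4)$, with limits $X^\al$ and $X^\al+1$.
\end{ex}

\section{At $q^{\pm1}\to0$}

The Hecke parameters are again arbitrary. Let $\BP^\pm(u;m_\la)$ be the set of
paths with $J=J^\pm$.

\begin{thm}\label{T:q}
For $\la\in X$ and $u\in W$,
\[
\lim_{q^{\pm1}\to0}X^u\tE_\la=\sum_{p_J\in\BP^\pm(u;m_\la)}
X^{\wt(p_J)}\,v_{\dir(p_J)}\prod_{j\in J}(\pm c_{b_{i_j}}).
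\]
\end{thm}
\begin{proof}
By \eqref{E:beta}, each $\xi_j$ tends to $0$ or $\infty$ together with $q$. The
pair $(f_b^+,f_b^-)$ equals $(c_b,0)$ at $\xi=0$ and $(0,-c_b)$ at $\xi=\infty$.
Now use \eqref{E:RY}.
\end{proof}

\begin{rem}
With all parameters equal, the upper sign gives \cite[Thm.~6.1]{OS} and the lower
sign gives
\[
E_\la(X;\infty;v^{-1})=\sum_{p_J\in\BP^-(\id;m_\la)}X^{\wt(p_J)}\,
v^{\ell(\dir(m_\la))-\ell(\dir(p_J))}(v^{-1}-v)^{|J|}.
\]
This is \cite[Thm.~6.2]{OS} with its overall power of $v$ corrected. For $\la=0$
the formula in the arXiv version gives $v^{2|R_+|}$ rather than $E_0=1$.
\end{rem}

\end{document}
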